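\documentclass[preprint,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eh}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal bounds on long-time quantum transport from intermediate-time dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial barriers in a mixed phase space can permanently keep a quantum system from equilibrating. Goletz, Grossmann, and Tomsovic showed numerically that the effect of one weak barrier can be inferred from Herman-Kluk propagation to intermediate times, given random matrix theory and first order perturbation theory. We determine what intermediate times imply when neither is assumed. After an average over small energy offsets between the subregions, the weight that crosses a barrier at infinite time is bounded by an explicit function of the quantum flux and the level densities, whatever the dynamics inside the subregions. The bound is attained exactly for quantum maps and asymptotically for Hamiltonian flows. It shows that the perturbative random matrix formula underestimates the transport by at most a factor $\sqrt{\pi/2}$ when many levels participate. For maps with a chain or tree of barriers, the transport decays exponentially with the number of barriers if every flux is at most some $g<1$ in units of the Planck cell. Both this threshold and the decay rate, an elliptic integral, are optimal. Finally, we show how Herman-Kluk propagation over a fixed time supplies the flux with a controlled error.
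\end{abstract}

\maketitle

\section{Introduction}

The chaotic part of the phase space of coupled anharmonic oscillators is commonly divided by cantori and broken separatrices, which trajectories cross only through small turnstiles~\cite{MMP}. Classically, these partial barriers merely delay equilibration. Quantum mechanically, they can suppress it for all times~\cite{Brown,Geisel,BTU}. The suppression is an interference effect that is completed long after semiclassical propagation has become impractical, so it matters how much of it can be learned from shorter times.

Bohigas, Tomsovic, and Ullmo~\cite{BTU} modeled each subregion by a random matrix. They expressed the initial leakage rate, and to first order the final transferred weight, through one transition parameter $\Lambda$. Goletz, Grossmann, and Tomsovic~\cite{GGT} extracted $\Lambda$ from the Herman-Kluk (HK) propagator~\cite{HK} for two coupled quartic oscillators. In this way they recovered the localization due to one barrier to about $10\%$. Their inference requires random matrix behavior inside the subregions and a perturbatively small flux. They also observed stronger localization behind three barriers, without a quantitative prediction for it.

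Later work has gone beyond weak coupling for chaotic subregions. Michler et al.~\cite{Michler} found that the transferred weight, relative to its classical value, is well described by $g/(1+g)$, where $g$ is the flux in Planck cells; see also~\cite{Guhr}. Anandam, Heller, and Ketzmerick~\cite{AHK} recently found the same curve for connected stadia and obtained it from a random vector model. These are statistical descriptions. They do not say how far a system with regular islands, sticky zones, or hidden symmetries can depart from them.

The rigorous results that we know of concern other regimes. Leakage is bounded for all times if the subspaces are separated by a spectral gap~\cite{Szabo}, or if the coupling is far smaller than the detuning of individual levels~\cite{Yin}. Here the two spectra interlace, and the coupling may be comparable to the level spacing. The fractional moment method~\cite{AM} gives localization, uniformly in time, for unitary networks with random phases at strong disorder~\cite{HJS,JSW}. It does not supply optimal constants or an optimal threshold in terms of the flux.

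Here we find the largest long-time transport that is compatible with a given intermediate-time flux. The dynamics inside the subregions is arbitrary, and so is the number of channels through a barrier. The only average taken is over one energy offset per subregion, and some such average is unavoidable. For two equal subregions and $g\le1$, the largest possible relative weight is $\sqrt g$. For quantum maps the problem is also solved for any tree of barriers. The extremal systems turn out to have equally spaced levels in each subregion.

Sect.~\ref{sec-2} defines the intermediate-time and long-time quantities. Two inequalities for secular determinants are derived in Sect.~\ref{sec-3}, and Sect.~\ref{sec-4} introduces the systems that saturate them. The transport bounds and their use with the HK propagator are given in Sect.~\ref{sec-5}. All results are analytical.

\section{Suppression of quantum transport}
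\label{sec-2}

\subsection{Subregions and eigenstate weights}

As in~\cite{BTU,GGT}, consider a finite-dimensional space of states, such as an energy shell. Let it be the orthogonal sum of $m$ subspaces, one for each subregion, with projectors $P_j$ and dimensions $N_j$. Any such decomposition is allowed. With $U(t)$ the propagator and $\|\cdot\|_2$ the Hilbert-Schmidt norm, the number of states carried from region $j$ to region $k$ is
\begin{equation}
D_{jk}(t)=\|P_kU(t)P_j\|_2^2 .
\end{equation}

A small flux alone does not keep $D_{jk}$ small. Two mirror-image regions can share every eigenstate equally, however weakly they are coupled. To remove such coincidences, a Hamiltonian $H$, or a quantum map $U$, is replaced by
\begin{equation}
H+\sum_jx_jP_j,\qquad\text{or}\qquad \exp\Big(i\sum_j\theta_jP_j\Big)U .
\end{equation}
The $\theta_j$ are independent uniform phases. The $x_j$ are independent with the Lorentzian density
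\begin{equation}
L(x)=\frac{\eta}{\pi(x^2+\eta^2)},\qquad \eta=\hbar/\tau .
\end{equation}
The time $\tau$ is arbitrary and plays the role of the intermediate time. For fixed $\tau$ the offsets are of order $\hbar$. An overline denotes the average over offsets.

The ordered eigenvalues $E_n$ are Lipschitz functions of the offsets, hence differentiable almost everywhere. Consider the last member of a possibly degenerate group. Its right and left derivatives in $x_j$ are the largest and smallest eigenvalues of $P_j$ compressed to the eigenspace. For almost all offsets this compression is therefore a multiple of the identity, and the weights
\begin{equation}
w_{nj}=\langle n|P_j|n\rangle=\partial E_n/\partial x_j
\end{equation}
are unambiguous. The infinite-time average of $D_{jk}(t)$ then equals $\sum_nw_{nj}w_{nk}$. The same holds for maps, with eigenphases in place of energies.

\subsection{Intermediate-time and long-time measures}

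For a map, the mean weight found at infinite time in region $k$, starting from region $j$, is
\begin{equation}
\Delta_{jk}=\frac1{N_j}\overline{\sum_nw_{nj}w_{nk}} .
\end{equation}
This is the localization measure of~\cite{BTU,GGT}, averaged over a basis of initial states and over the offsets.

For a Hamiltonian we take two regions, formed by all the subregions on either side of a barrier, and resolve the measure in energy. Define
\begin{equation}
R=(E+i\eta-H)^{-1}=-\frac i\hbar\int_0^\infty\di t\,\eh^{iEt/\hbar-t/\tau}U(t),
\qquad \rho_j=-\frac1\pi\im\Tr P_jR .
\label{R}
\end{equation}
These quantities refer to $H$ without offsets and to times of order $\tau$. The retarded resolvent with offsets is bounded and analytic for $\im x_j\le0$, so averaging it amounts to setting $x_j=-i\eta$~\cite{Lloyd}. Hence $\rho_j=\overline{\sum_nw_{nj}\delta(E-E_n)}$, and the energy-resolved measure is
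\begin{equation}
\Delta_{12}(E)=\frac{W(E)}{\rho_1(E)},\qquad
W(E)=\overline{\sum_nw_{n1}w_{n2}\,\delta(E-E_n)} .
\end{equation}
The relative sizes of the regions are $f_j=\rho_j/(\rho_1+\rho_2)$, or $f_j=N_j/(N_1+N_2)$ for a map. Complete mixing corresponds to $\Delta_{12}=f_2$.

The barrier is characterized through a unitary operator $S$. For a map $S=U$, and for a Hamiltonian $S=1-2i\eta R$. Let $S_{jk}$ be its blocks, and let $T_i\in[0,1]$ be the eigenvalues of $S_{21}^\dagger S_{21}$. The quantum flux $g$ and an effective transmission $G$ are
\begin{equation}
g=\sum_iT_i,\qquad G=1-r^2=1-\prod_i(1-T_i),\qquad r=|\det S_{11}| .
\label{gG}
\end{equation}
One has $G\le\min(g,1)$, and $G=g$ for a single channel. For a Hamiltonian, Plancherel's theorem applied to Eq.~(\ref{R}) gives
\begin{equation}
\int\di E\,g(E)=\frac{4h}{\tau^2}\int_0^\infty\di t\,\eh^{-2t/\tau}D_{12}(t).
\label{slope}
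\end{equation}
If $D_{12}=\gamma t$, the right side is $h\gamma$. Thus $g$ measures the slope of the transient used in~\cite{GGT}, and we define the transition parameter by $g=4\pi^2f_1f_2\Lambda$. The semiclassical estimate of~\cite{BTU} is $g\approx\phi/h^{d-1}$, for a classical flux $\phi$ and $d$ degrees of freedom. The exact $g$ also contains any tunneling contribution. The first order random matrix prediction is~\cite{BTU}
\begin{equation}
\Delta_{12}\approx f_2\sqrt{2\pi\Lambda}.
\label{pert}
\end{equation}

\section{Averaging the secular determinant}
\label{sec-3}

The weights $w_{nj}$ give the direction of the normal to the zero set of the secular determinant. The idea of this section is to merge the sheets of this set, one variable at a time. By concavity, merging can only increase the mixing between regions.

\subsection{Concave measures of mixing}

Call a function $F$ of nonnegative arguments admissible if it is continuous, nonnegative, concave, and homogeneous of degree one. For such a function,
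\begin{equation}
\sum_kc_kF(\mathbf u_k)\le F\Big(\sum_kc_k\mathbf u_k\Big),\qquad c_k\ge0 .
\label{jensen}
\end{equation}
The main example is
\begin{equation}
F_0(u,v)=\frac{uv}{u+v}=\min_\lambda\big[\lambda^2u+(1-\lambda)^2v\big],
\end{equation}
which is nondecreasing in both arguments. It satisfies $w_{nj}w_{nk}\le F_0(w_{nj},w_{nk})$ for $j\ne k$, with equality if there are only two regions.

For $0\le r<1$, the phase of $(r+\eh^{i\varphi})/(1+r\eh^{i\varphi})$ has the derivative
\begin{equation}
\Pi_r(\varphi)=\frac{1-r^2}{|1+r\eh^{i\varphi}|^2} .
\end{equation}
Let angular brackets denote averages over uniform phases, so that $\langle\Pi_r\rangle=1$. From $\langle(A+A'\cos\varphi)^{-1}\rangle=(A^2-A'^2)^{-1/2}$ one finds, with $G=1-r^2$,
\begin{equation}
B(u,v;G)\equiv\big\langle F_0(u\Pi_r,v)\big\rangle
=uv\sqrt{\frac{G}{4uv+G(u-v)^2}}\le\frac12\sqrt{uvG}.
\label{B}
\end{equation}
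This function increases with each of its three arguments.

\subsection{Hamiltonian flows}

\emph{For every Hermitian $H$, every decomposition into two regions, and all real $E$ and $\eta>0$,}
\begin{equation}
W(E)\le B(\tilde\rho_1,\tilde\rho_2;G),\qquad \tilde\rho_j=\rho_j+\frac1{\pi\eta}.
\label{flow}
\end{equation}

To prove this, assume $G>0$, since otherwise $H$ commutes with $P_1$ and $W=0$. Discard any eigenvectors of $H$ that lie entirely in region 2. Doing so lowers $\rho_2$ and leaves $W$, $G$, and $\rho_1$ unchanged. Consider the real polynomial
\begin{equation}
p(a,b)=\det(aP_1+bP_2-H).
\end{equation}
A null vector $\psi$ of this matrix obeys $\im a\,\|P_1\psi\|^2+\im b\,\|P_2\psi\|^2=0$, and now $P_1\psi\neq0$. Consequently,
\begin{equation}
p(a,b)\ne0\qquad\text{for}\quad\im a>0,\ \im b\ge0 .
\label{stable}
\end{equation}
For real $b$ it follows that $p=\prod_{k=1}^{N_1}[a-a_k(b)]$ with real roots $a_k$.

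Put $y=x_1-x_2$, and let $\epsilon_n(y)$ be the eigenvalues of $H+yP_1$, so that $E_n=x_2+\epsilon_n$. The real curve $p=0$ is parametrized by $b=\epsilon_n(y)$ and $a=b-y$. Along it $\di b=w_{n1}\di y$ and $\di a=-w_{n2}\di y$. Thus $a_k'\le0$ and $w_{n1}w_{n2}\di y=F_0(1,-a_k')\di b$, which gives
\begin{equation}
W(E)=\int\di b\,L(E-b)\sum_kL(E-a_k)\,F_0(1,-a_k').
\label{curve}
\end{equation}

The first merging uses $\mathcal N(a,b)=-\pi^{-1}\arg p(a+i\eta,b)$, defined continuously for real $a$ and $b$. Its gradient is $\sum_kL(a-a_k)(1,-a_k')$. By Eq.~(\ref{jensen}),
\begin{equation}
W(E)\le\int\di b\,L(E-b)\,F_0(\partial_a\mathcal N,\partial_b\mathcal N)\big|_{a=E}.
\label{first}
\end{equation}

For the second merging, introduce the real polynomial
\begin{equation}
q(a,b)=\eh^{-i\varphi/2}p(a+i\eta,b)+\eh^{i\varphi/2}p(a-i\eta,b).
\end{equation}
Such combinations are classical in the theory of real zeros~\cite{deBruijn}. The real zeros of $q$ are the solutions of $2\pi\mathcal N+\varphi=\pi$ modulo $2\pi$. By Eq.~(\ref{stable}), the $N_2$ roots in $b$ of $p(a+i\eta,b)$ lie in the open lower half plane. Hence $\partial_b\mathcal N>0$, and $\mathcal N$ increases by $N_2$ along the $b$ axis. For all $\varphi$ but one, $q$ therefore has $N_2$ simple real roots $b_l(a,\varphi)$, and these are all of its roots. They satisfy
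\begin{equation}
|\partial_\varphi b_l|=\frac1{2\pi\partial_b\mathcal N},\qquad
-\partial_ab_l=\frac{\partial_a\mathcal N}{\partial_b\mathcal N}.
\end{equation}
Changing variables from $b$ to $\varphi$ in Eq.~(\ref{first}), and using Eq.~(\ref{jensen}) again, gives
\begin{equation}
W(E)\le\Big\langle\sum_lL(E-b_l)F_0(-\partial_ab_l,1)\Big\rangle
\le\big\langle F_0(\sigma_1,\sigma_2)\big\rangle ,
\label{second}
\end{equation}
where
\begin{equation}
(\sigma_1,\sigma_2)=\sum_lL(E-b_l)(-\partial_ab_l,1)
=-\frac1\pi\nabla\arg q(a,b+i\eta)\Big|_{a=b=E}.
\end{equation}
The last equality holds because $q$ is a real function of $a$ times $\prod_l(b-b_l)$.

It remains to estimate the $\sigma_j$. Write $p_{\pm\pm}=p(a\pm i\eta,b\pm i\eta)$, with independent signs, and set $s=p_{-+}/p_{++}$ and $\tilde s=p_{+-}/p_{++}$. At $a=b=E$,
\begin{equation}
s=\det(1-2i\eta P_1R)=\det S_{11},\qquad
-\pi^{-1}\nabla\arg p_{++}=(\rho_1,\rho_2).
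\end{equation}
Since $q(a,b+i\eta)=\eh^{-i\varphi/2}p_{++}(1+\eh^{i\varphi}s)$, it follows that
\begin{equation}
(\sigma_1,\sigma_2)=(\rho_1,\rho_2)-\frac1\pi\im\frac{\eh^{i\varphi}\nabla s}{1+\eh^{i\varphi}s}.
\label{sigma}
\end{equation}

Regard $s$ as an analytic function of $b+i\eta$ in the upper half plane. It is a product of factors $(a-i\eta-a_k)/(a+i\eta-a_k)$ with $\im a_k\le0$, so $|s|\le1$. Likewise $|\tilde s|\le1$ as a function of $a+i\eta$. For real $a$ and $b$ one has $s=\tilde s^*\exp(-2i\arg p_{++})$, so both have modulus $r$ at $a=b=E$. The Schwarz-Pick lemma, applied to $s$ and to $\tilde s$, now gives
\begin{equation}
|\partial_bs|\le\frac G{2\eta},\qquad
|\partial_as-2\pi i\rho_1s|=|\partial_a\tilde s|\le\frac G{2\eta}.
\end{equation}
Let $z=\eh^{i\varphi}s$ and $\Pi=G/|1+z|^2$. Then $1-2\operatorname{Re}[z/(1+z)]=\Pi$. Moreover, $1-r\le|1+z|\le2$ implies $G/(2|1+z|)\le\min(1,\Pi)$. Inserting these relations into Eq.~(\ref{sigma}) yields
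\begin{equation}
\sigma_1\le\tilde\rho_1\Pi,\qquad\sigma_2\le\tilde\rho_2 .
\end{equation}
As $\Pi$ is $\Pi_r$ with a shifted phase, Eqs.~(\ref{second}) and (\ref{B}) prove Eq.~(\ref{flow}).

\subsection{Quantum maps}

For a map, the merging can be carried out for any number of regions and without a correction term. Let
\begin{equation}
p(z_1,\dots,z_m)=\det\Big(1-\sum_jz_jP_jU\Big).
\end{equation}
This polynomial has degree $N_j$ in $z_j$ and has no zeros with all $|z_j|<1$. By unitarity it also equals $\prod_jz_j^{N_j}\,p(1/z^*)^*$ up to a constant phase. We call any polynomial with these properties a Lee-Yang polynomial~\cite{LY,KS}.

Let $\Sigma$ be its zero set on the torus $z_j=\eh^{i\alpha_j}$, counted with multiplicity. At a smooth point the unit normal $\boldsymbol\nu$ can be chosen with nonnegative components. Otherwise $\Sigma$ would have a tangent vector with all components positive, and continuing along $i$ times this vector would produce a zero with all $|z_j|<1$. Define
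\begin{equation}
I_F[p]=(2\pi)^{1-m}\int_\Sigma F(\boldsymbol\nu)\,\di\Sigma .
\end{equation}
The eigenphases $\epsilon$ at given offsets are the intersections of the line $\alpha_j=\theta_j-\epsilon$ with $\Sigma$. The weight vector at an intersection is $\mathbf w=\boldsymbol\nu/\sum_j\nu_j$. Projection along the line onto the plane $\alpha_1=0$ multiplies $\di\Sigma$ by $\sum_j\nu_j$. For any $F$ homogeneous of degree one, therefore,
\begin{equation}
\overline{\sum_nF(\mathbf w_n)}=I_F[p].
\label{surface}
\end{equation}
Surface integrals of this kind were introduced for quantum graphs by Barra and Gaspard~\cite{BG}.

\emph{For every unitary $U$ and every admissible $F$,}
\begin{equation}
\overline{\sum_nF(\mathbf w_n)}\le I_F[\hat p],\qquad
\hat p=\sum_{J\subseteq\{1,\dots,m\}}\det(-U_{JJ})\prod_{j\in J}z_j^{N_j},
\label{map}
\end{equation}
\emph{where $U_{JJ}$ is the block of $U$ that belongs to the regions in $J$.}

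For the proof, write a Lee-Yang polynomial as $p=\sum_lc_l(z')z_1^l$, with $z'=(z_2,\dots,z_m)$. Keep only its extreme terms,
\begin{equation}
p_1=c_0(z')+c_{N_1}(z')z_1^{N_1}.
\end{equation}
This operation is Asano's contraction~\cite{Asano}. If all $|z'_j|<1$, no root in $z_1$ lies inside the unit circle, so $c_0\ne0$ and $|c_{N_1}|\le|c_0|$. The inversion symmetry is inherited, and so $p_1$ is again a Lee-Yang polynomial.

For $z'$ on the torus, the symmetry gives $|c_{N_1}|=|c_0|$, which is nonzero almost everywhere. By continuity there is still no root inside the circle, so all $N_1$ roots $\eh^{i\beta_k}$ lie on it. Up to a set of zero area, $\Sigma$ consists of the graphs of the $\beta_k$ and the zeros of those factors of $p$ that do not contain $z_1$. Such factors also divide $p_1$, and they contribute equally to $I_F[p_1]$. The graphs contribute
\begin{equation}
\Big\langle\sum_kF(1,-\nabla\beta_k)\Big\rangle
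\le\Big\langle N_1F\Big(1,-\frac1{N_1}\sum_k\nabla\beta_k\Big)\Big\rangle ,
\end{equation}
where the average is over $\alpha_2,\dots,\alpha_m$. Since $\prod_k\eh^{i\beta_k}=(-1)^{N_1}c_0/c_{N_1}$, the phase of each root of $p_1$ has the gradient $N_1^{-1}\sum_k\nabla\beta_k$. The right side is thus the contribution of the graphs for $p_1$. As $F\ge0$, it follows that $I_F[p]\le I_F[p_1]$. Contracting the remaining variables in turn leaves exactly the terms of $\hat p$, which proves Eq.~(\ref{map}).

\section{The model systems}
\label{sec-4}

\subsection{Trees of barriers and coupled rings}

Let the regions be the vertices of a tree whose edges are the barriers. Suppose that one step of the map crosses at most one barrier, so that $P_kUP_j=0$ unless $j$ and $k$ are equal or adjacent. This is the quantum counterpart of the tridiagonal flux matrix in~\cite{GGT}. For two regions it is no restriction. Each edge $e$ cuts the system in two, and Eq.~(\ref{gG}) defines its $g_e$, $G_e$, and $r_e$. We take all $G_e>0$, since the system splits at any edge with $G_e=0$.

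For such a map, $\hat p$ depends on the dynamics only through the $r_e$ and constant phases. To see this, let $Q_e$ project onto one side of $e=(j,k)$. Polar decomposition of the two diagonal blocks of $U$ gives $U=V^{(e)}C_e$, with unitary factors. Here $V^{(e)}$ commutes with $Q_e$, and both diagonal blocks of $C_e$ are nonnegative with determinant $r_e$. If $r_e>0$, Jacobi's identity for complementary minors gives $\det C_e=1$. If $r_e=0$, the freedom in the polar decomposition allows the same choice.

The operator $C_e$ fixes every vector on either side that $U$ leaves on that side. It therefore acts only on the ranges of $P_jU^\dagger P_k$ and $P_kU^\dagger P_j$. These spaces are orthogonal for different edges. Indeed, two distinct neighbors $k,l$ of $j$ are linked only through $j$, so that $P_kUP_jU^\dagger P_l=P_kP_l=0$. With $C=\prod_eC_e$ one then has $C^\dagger Q_eC=C_e^\dagger Q_eC_e=U^\dagger Q_eU$ for every $e$. Hence $UC^\dagger$ commutes with all $P_j$, and $U=(\bigoplus_jV_j)C$. Taking block determinants gives
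\begin{equation}
\hat p=Y(\zeta)\equiv\sum_J\prod_{j\in J}\zeta_j\prod_{e\in\partial J}r_e,
\qquad \zeta_j=\det(-V_j)\,z_j^{N_j}\equiv\eh^{i\varphi_j},
\label{ising}
\end{equation}
where $\partial J$ is the set of edges with exactly one end in $J$. This is the partition function of a ferromagnetic Ising model in imaginary fields~\cite{LY}.

Summing over a leaf $l$, attached to $j$ by an edge with parameter $r$, produces the nonzero factor $1+r\zeta_l$ and the rotation
\begin{equation}
\zeta_j\to\zeta_j\,\frac{r+\zeta_l}{1+r\zeta_l}.
\label{leaf}
\end{equation}
Repeating this step shows that $Y=0$ determines any one phase, say $\varphi_m$, as a smooth function of the others. Since $\di\varphi_j=N_j\di\alpha_j$,
\begin{equation}
I_F[\hat p]=\Big\langle F\Big(-N_1\frac{\partial\varphi_m}{\partial\varphi_1},\dots,
-N_{m-1}\frac{\partial\varphi_m}{\partial\varphi_{m-1}},N_m\Big)\Big\rangle .
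\label{IY}
\end{equation}
For two regions, $-\partial\varphi_2/\partial\varphi_1=\Pi_r(\varphi_1)$, and so $I_{F_0}[\hat p]=B(N_1,N_2;G)$.

The \emph{ring model} is the special case in which $V_j$ shifts $N_j$ sites cyclically and $C_e$ is a $2\times2$ rotation with diagonal entries $r_e$. The rotation couples one site of each of the two rings, and different edges use different sites. The orthogonality found above guarantees that there are enough sites. In this model $g_e=G_e$.

Let $\omega^{N_j}=1$. Multiply site $n$ of ring $j$ by $\omega^n$, and multiply each branch attached to that ring by the phase of its contact site. This change of basis replaces $V_j$ by $\omega V_j$ and alters nothing else. Thus $p$ depends on $z_j$ only through $z_j^{N_j}$, which means that $p=\hat p$. The ring model attains equality in Eq.~(\ref{map}).

\subsection{Equally spaced levels}

The Hamiltonian analogue has the levels $l/\bar\rho_j$, $|l|\le l_0$, in region $j$. All matrix elements between the two regions equal $v$. Its secular equation is $v^2X_1(a)X_2(b)=1$, where
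\begin{equation}
X_j(a)=\sum_l(a-l/\bar\rho_j)^{-1}\to\pi\bar\rho_j\cot(\pi\bar\rho_ja)\qquad(l_0\to\infty).
\end{equation}
Put $\xi=\pi^2\bar\rho_1\bar\rho_2v^2\in(0,1]$. The limiting curve is $\tan(\pi\bar\rho_1a)\tan(\pi\bar\rho_2b)=\xi$. This is the curve $Y=0$ with $r=(1-\xi)/(1+\xi)$, $\varphi_1=2\pi\bar\rho_1a+\pi$, and $\varphi_2=2\pi\bar\rho_2b+\pi$.

Next let $\eta\bar\rho_j\to\infty$. Then $X_j(E+i\eta)\to-i\pi\bar\rho_j$ and $\tilde\rho_j\to\bar\rho_j$. The coupling has rank one, so
\begin{equation}
G=g=\frac{4v^2\im X_1\im X_2}{|1-v^2X_1X_2|^2}\to\frac{4\xi}{(1+\xi)^2}=1-r^2 .
\end{equation}
For the limiting periodic curve, the Lorentzian average in Eq.~(\ref{curve}) tends to the average over one cell, which is $B(\bar\rho_1,\bar\rho_2;G)$. Fatou's lemma makes this a lower bound for the limit of $W$, and Eq.~(\ref{flow}) makes it an upper bound. Equation~(\ref{flow}) is therefore asymptotically attained for every $G$ and every ratio of densities.

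\section{Quantum and semiclassical results}
\label{sec-5}

\subsection{A single partial barrier}

Let $n_\eta=\pi\eta\min(\rho_1,\rho_2)$ be the number of levels of the smaller region inside the Lorentzian window. It is large when $\tau$ is short compared with that region's Heisenberg time $h\rho_j$. Since $\tilde\rho_j\le(1+1/n_\eta)\rho_j$, the preceding sections give the main result.

\emph{For any Hamiltonian, any two regions, and any coupling strength,}
\begin{equation}
\Delta_{12}(E)\le\Big(1+\frac1{n_\eta}\Big)f_2\sqrt{\frac{G}{4f_1f_2+G(f_1-f_2)^2}}
\le\Big(1+\frac1{n_\eta}\Big)\pi f_2\sqrt\Lambda .
\label{main}
\end{equation}
\emph{Here $G$ may be replaced by $\min(g,1)$. For any quantum map the same holds without the factor $1+1/n_\eta$. The first inequality is attained by the ring model for all $N_1$, $N_2$, and $G$. For Hamiltonians it is approached by equally spaced levels as $n_\eta\to\infty$.}

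For large $n_\eta$, the right side of Eq.~(\ref{main}) is $\sqrt{\pi/2}\approx1.25$ times the prediction of Eq.~(\ref{pert}). The formula on which~\cite{GGT} rests thus becomes a rigorous upper bound once it is multiplied by this factor. No chaos, symmetry class, or smallness of $\Lambda$ is required. Markov's inequality converts the average into a statement about individual offsets: the transfer exceeds $c$ times the bound on its mean with probability at most $1/c$.

No positive lower bound follows from the slope of the transient. In a map, couple two rings of lengths $uN_1$ and $uN_2$, with $0<u\le1$, and leave the remaining states uncoupled. For $t\le u\min(N_1,N_2)$, exactly $t$ sites of the first ring have passed the contact, each of them once. Hence $D_{12}(t)=gt$ for all offsets, up to a finite fraction of the Heisenberg time. Nevertheless $\Delta_{12}=B(uN_1,uN_2;g)/N_1$, which is $u$ times the maximum. The same transient is compatible with values of $\Delta_{12}$ throughout the allowed interval. Selecting one of them, as Eq.~(\ref{pert}) does, necessarily requires further information.

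\subsection{Several partial barriers}

Consider a map with a tree of barriers as in Sect.~\ref{sec-4}. Define
\begin{equation}
\kappa(G)=\big\langle\sqrt{\Pi_r}\big\rangle=\frac2\pi\sqrt G\,K\big(\sqrt{1-G}\big),
\end{equation}
where $K(k)=\frac\pi2\langle|1+k\eh^{i\varphi}|^{-1}\rangle$ is the complete elliptic integral of modulus $k$. By Gauss's formula, $1/\kappa$ is the arithmetic-geometric mean of $1$ and $G^{-1/2}$. Thus $\kappa$ increases with $G$, and $\kappa<1$ for $G<1$.

\emph{Among all such maps with given $N_j$ and $G_e$, the ring model maximizes $\overline{\sum_nF(\mathbf w_n)}$ for every admissible $F$. If the path from $j$ to $k$ crosses barriers with transmissions $G_1,\dots,G_\ell$, then}
\begin{equation}
\Delta_{jk}\le\frac12\sqrt{\frac{N_k}{N_j}}\,\sqrt{G_1}\,\prod_{i=2}^\ell\kappa(G_i).
\label{chain}
\end{equation}
\emph{Each $G_i$ may be replaced by $\min(g_i,1)$. For identical barriers, the decay rate $-\ln\kappa(G)$ per barrier cannot be improved.}

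The first assertion follows from Eqs.~(\ref{map}) and (\ref{ising}). For the second, choose $F=F_0(u_j,u_k)$ and fix all phases other than $\varphi_j$ and $\varphi_k$. By Eq.~(\ref{leaf}), the branches off the path only rotate the phases on it. Now sum over an interior vertex of the path, with variable $\zeta$, edge parameters $r,r'$, and neighboring variables $\zeta_a,\zeta_b$. The result is
\begin{equation}
(1+rr'\zeta)+(r+r'\zeta)\zeta_a+(r'+r\zeta)\zeta_b+(rr'+\zeta)\zeta_a\zeta_b .
\end{equation}
Up to a factor and rotations of $\zeta_a$ and $\zeta_b$, this is a single edge with
\begin{equation}
r''=\frac{|r+r'\zeta|}{|1+rr'\zeta|},\qquad G''=\frac{GG'}{|1+rr'\zeta|^2}.
\end{equation}
This is the composition law for one-dimensional scatterers~\cite{ATAF}, although the original barriers may have many channels. Averaging over $\zeta$ gives
\begin{equation}
\big\langle\sqrt{G''}\big\rangle=\sqrt{GG'}\,\frac2\pi K(rr')\le\sqrt G\,\kappa(G').
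\end{equation}
The rotations leave the remaining phases independent and uniform, so the step can be repeated along the path. It ends with a single edge of transmission $G_{\rm eff}$. Equations~(\ref{IY}) and (\ref{B}) then give
\begin{equation}
N_j\Delta_{jk}\le\big\langle B(N_j,N_k;G_{\rm eff})\big\rangle
\le\tfrac12\sqrt{N_jN_k}\,\big\langle\sqrt{G_{\rm eff}}\big\rangle ,
\end{equation}
which proves Eq.~(\ref{chain}).

For optimality, take a chain of equal rings $0,\dots,\ell$ with equal barriers. Apply Eq.~(\ref{leaf}) successively, starting from ring $0$. The rotated phases $\tilde\varphi_0,\dots,\tilde\varphi_{\ell-1}$ are independent and uniform. Equations~(\ref{surface}) and (\ref{IY}) require only homogeneity of $F$, and they give
\begin{equation}
\Delta_{0\ell}=\Big\langle\frac{u_0}{\sum_nu_n}\Big\rangle
=\kappa^\ell\Big\langle\frac{\sqrt{u_0}}{\sum_nu_n}\Big\rangle_*,
\qquad u_n=\prod_{i=n}^{\ell-1}\Pi_r(\tilde\varphi_i),\quad u_\ell=1.
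\label{tilt}
\end{equation}
In the starred average each phase carries the weight $\sqrt{\Pi_r}/\kappa$. Changing variables to the phase of $(r+\eh^{i\varphi})/(1+r\eh^{i\varphi})$ shows that $\langle\Pi_r^\lambda\rangle=\langle\Pi_r^{1-\lambda}\rangle$. Differentiating at $\lambda=1/2$ gives $\langle\ln\Pi_r\rangle_*=0$. By Kolmogorov's inequality there is then a constant $c$ such that all $|\ln u_n|\le c\sqrt\ell$ with starred probability at least $1/2$. Hence
\begin{equation}
\Delta_{0\ell}\ge\frac{\kappa^\ell\,\eh^{-3c\sqrt\ell/2}}{2(\ell+1)} ,
\end{equation}
which has the same exponential rate as Eq.~(\ref{chain}).

A chain whose fluxes are all at most some $g<1$ is therefore exponentially localized, in the sense of Eq.~(\ref{chain}). This holds whatever the dynamics and the dimensions of the intermediate regions. At $g=1$, Eq.~(\ref{tilt}) gives $\Delta_{0\ell}=1/(\ell+1)$, the fully mixed value. One Planck cell is thus the exact threshold below which the flux alone forces localization. For weak barriers $\kappa\simeq\pi^{-1}\sqrt g\ln(16/g)$. Three such barriers between comparable regions, for example, transmit at most a weight of order $g^{3/2}\ln^2(1/g)$.

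\subsection{Use of the Herman-Kluk propagator}

Equation~(\ref{slope}) involves exact dynamics, including an exponentially damped contribution from late times. Both features can be removed. Let $H=-\hbar^2\nabla^2/2+\mathcal V$, where the potential is smooth and all its derivatives of order two or more are bounded. Swart and Rousse~\cite{SR} proved that, for any fixed $t_*$,
\begin{equation}
\sup_{|t|\le t_*}\|U(t)-U^{\rm HK}(t)\|\le c\,\hbar^M
\end{equation}
in operator norm. Here $M=1$ for the HK propagator, and any larger $M$ is reached by adding $M-1$ correction terms to its prefactor.

Take as the space of states the bound states in a fixed energy shell of finite phase space volume. Put $D^{\rm HK}=\|(1-P_1)U^{\rm HK}P_1\|_2^2$. The triangle inequality gives, for any $\mu>0$,
\begin{equation}
D_{12}(t)\le(1+\mu)D^{\rm HK}(t)+(1+\mu^{-1})c^2\hbar^{2M}N_1,\qquad 0\le t\le t_* .
\label{hkerr}
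\end{equation}
Let $D_0+\gamma t$, with $D_0,\gamma\ge0$, be any straight line that lies above the right side on this interval.

Later times are controlled by unitarity. The quantity $\sqrt{2D_{12}(t)}=\|[U(t),P_1]\|_2$ is subadditive in $t$. With $k=\lceil t/t_*\rceil$, it follows for all $t>0$ that
\begin{equation}
D_{12}(t)\le k^2D_{12}(t/k)\le k^2D_0+k\gamma t .
\end{equation}
Choose $\tau=t_*/4$. Equation~(\ref{slope}) then gives
\begin{equation}
\frac1h\int\di E\,g\le\sum_{n\ge0}\Big[(2n+1)\frac{2D_0}\tau+(8n+1)\gamma\Big]\eh^{-8n}
\le1.004\Big(\gamma+\frac{2D_0}\tau\Big)\equiv\gamma_* .
\end{equation}
By Eqs.~(\ref{flow}) and (\ref{B}) and the Cauchy-Schwarz inequality, every bounded energy interval $\mathcal I$ satisfies
\begin{equation}
\int_{\mathcal I}\di E\,\rho_1\Delta_{12}
\le\frac12\Big[h\gamma_*\int_{\mathcal I}\di E\,\tilde\rho_1\tilde\rho_2\Big]^{1/2}.
\label{cert}
\end{equation}
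Together with the smoothed level densities, HK propagation up to $t_*$ thus bounds the transport at infinite time.

Since $N_1=O(\hbar^{-d})$, the error term in Eq.~(\ref{hkerr}) adds $O(\hbar^{2M+1-d})$ to the mean flux $h\gamma_*/|\mathcal I|$ for a fixed interval. This is negligible on the relevant scale $g\sim1$ when $2M+1>d$. The uncorrected HK propagator therefore suffices for two degrees of freedom, and one correction term suffices for three or four. These statements concern the converged HK integral, and any Monte-Carlo error must be added to Eq.~(\ref{hkerr}). A quartic potential must also be flattened at large distances to meet the hypothesis of~\cite{SR}. Equation~(\ref{main}) itself needs no such modification.

\section{Conclusions and Outlook}

Goletz, Grossmann, and Tomsovic gave numerical evidence that intermediate-time semiclassical dynamics can reveal long-time localization. We have found precisely how much localization the intermediate-time flux guarantees. Equation~(\ref{main}) holds for arbitrary internal dynamics and coupling strength, and it is optimal. For quantum maps, Eq.~(\ref{chain}) extends the conclusion to any number of barriers, with the optimal threshold and decay rate. Equation~(\ref{cert}) makes the one-barrier bound accessible to HK propagation over a time independent of $\hbar$.

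The results are upper bounds on offset-averaged transport. The examples above show that neither restriction can be removed without further assumptions. For the same reason, the statistical theories remain necessary for typical values, and for the residual localization of chaotic systems at fluxes above one Planck cell.

Two questions are left open. Equation~(\ref{map}) also holds when the barriers form loops, but we do not know whether it is then attained. In addition, when the level densities of the regions differ, changing the energy slides their spectra past each other. It would be valuable to know for which smooth Hamiltonians an energy average can replace the average over offsets.

\begin{thebibliography}{99}
\bibitem{MMP} R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D \textbf{13}, 55 (1984).
\bibitem{Brown} R. C. Brown and R. E. Wyatt, Phys. Rev. Lett. \textbf{57}, 1 (1986).
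\bibitem{Geisel} T. Geisel, G. Radons, and J. Rubner, Phys. Rev. Lett. \textbf{57}, 2883 (1986).
\bibitem{BTU} O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. \textbf{223}, 43 (1993).
\bibitem{GGT} C.-M. Goletz, F. Grossmann, and S. Tomsovic, arXiv:0904.3158 (2009).
\bibitem{HK} M. F. Herman and E. Kluk, Chem. Phys. \textbf{91}, 27 (1984).
\bibitem{Michler} M. Michler, A. B\"acker, R. Ketzmerick, H.-J. St\"ockmann, and S. Tomsovic, Phys. Rev. Lett. \textbf{109}, 234101 (2012).
\bibitem{Guhr} J. Gr\"onqvist and T. Guhr, Phys. Rev. E \textbf{71}, 036214 (2005).
\bibitem{AHK} A. D. Anandam, E. J. Heller, and R. Ketzmerick, arXiv:2612.29061 (2026).
\bibitem{Szabo} Z. Szab\'o, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, arXiv:2505.19904 (2025).
\bibitem{Yin} C. Yin, R. Nandkishore, and A. Lucas, Phys. Rev. Lett. \textbf{133}, 137101 (2024).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
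\bibitem{HJS} E. Hamza, A. Joye, and G. Stolz, arXiv:0903.0028 (2009).
\bibitem{JSW} A. Joye, A. Schaefer, and S. Warzel, arXiv:2602.12760 (2026).
\bibitem{Lloyd} P. Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{deBruijn} N. G. de Bruijn, Duke Math. J. \textbf{17}, 197 (1950).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{KS} P. Kurasov and P. Sarnak, J. Math. Phys. \textbf{61}, 083501 (2020).
\bibitem{BG} F. Barra and P. Gaspard, J. Stat. Phys. \textbf{101}, 283 (2000).
\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970).
\bibitem{ATAF} P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B \textbf{22}, 3519 (1980).
\bibitem{SR} T. Swart and V. Rousse, Commun. Math. Phys. \textbf{286}, 725 (2009); arXiv:0712.0752.
\end{thebibliography}

\end{document}
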